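# One-way stability of rotating solitons in two-dimensional spin-orbit coupled Bose-Einstein condensates with a radially-periodic potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have shown that spin-orbit coupling makes the two senses of rotation inequivalent for solitons in a radially-periodic potential. We prove this for attractive condensates with norm close to the Townes value, at any lattice depth and any nonzero coupling, and show that the sense of rotation also controls stability. The frequency asymmetry is obtained in closed form for every ring. If the lattice is enclosed by a trap, however distant, solitons whose axial spin points along the angular velocity exist as exact solutions and are nonlinearly stable for all times. Solitons rotating the other way are thrown off their orbits by a resonance between spin precession and radial oscillations, in a frequency window that we find explicitly.

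---

Attractive two-dimensional Bose-Einstein condensates (BECs) can collapse above a critical norm. This is the norm of the Townes soliton [1], which has been observed with cold atoms [2]. Below it, an external potential can hold a stable soliton. If the potential consists of concentric rings, the soliton can also circulate [3], and in a scalar condensate it does so equally well in both directions.

Spin-orbit (SO) coupling [4] ties the pseudospin of the atoms to their motion. It stabilizes solitons in free space [5], and its polariton analog makes solitons on a ring chiral [6]. For atomic SO-BECs in a radially-periodic potential, Kartashov and Zezyulin [7] found numerically, at one lattice depth, that the existence domain of rotating solitons with a given dominant component is asymmetric in frequency. For attractive interactions they also saw an instability at one edge of this domain, where the soliton spreads over several rings. Rotating states in a harmonic trap were later computed in [8].

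Less is known analytically. Reduced equations for solitons with a precessing spin are available in one dimension [9]. Inui [10] proved the existence and stability of nonrotating two-dimensional ground states in free space. The closest rigorous work on rotating attractive condensates [11] concerns scalar ground states, and derivations of particle dynamics for solitons [12] treat potentials and Abelian gauge fields. We know of no proof that the model of [7] has stable rotating solitons, and of no formula for their asymmetry.

Here we first prove that narrow solitons of this model move as classical particles with spin, which gives the asymmetry in closed form. Second, we construct exact rotating solitons in every ring of a trapped lattice and prove their nonlinear stability for unlimited times. Third, we find a resonant instability that affects only the opposite sense of rotation. Proofs are given in the Supplementary Material. All quoted numbers are values of closed formulas.

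The attractive model of [7] can be written for the spinor $\psi=(\psi_+,\psi_-)^{\rm T}$ as

$$
i\partial_t\psi=\left(\tfrac12\Pi^2-\beta^2+V-|\psi|^2\right)\psi,\qquad \Pi=-i\nabla+\beta\tau^\perp. \tag{1}
$$

Here $x\in\mathbb R^2$, $r=|x|$, $\tau=(\tau_1,\tau_2,\tau_3)$ are the Pauli matrices, $a^\perp=e_3\times a$, and $\beta$ is the Rashba coupling strength. The potential is $V=2V_0\cos^2r+V_{\rm tr}(r)$ with $V_0>0$, and its rings lie at $R_k=(k-\frac12)\pi$. In the *infinite lattice* $V_{\rm tr}=0$. In the *trapped lattice* $V_{\rm tr}\ge0$ is smooth, vanishes on an arbitrarily large disk containing the rings of interest, and equals $\Omega_0^2r^2/2$ at large $r$.

We consider solutions in $\Sigma=\{\psi\in H^1:x\psi\in L^2\}$ and write $\langle O\rangle=N^{-1}\int\psi^\dagger O\psi\,dx$, where $N=\int|\psi|^2dx$. The norm, the energy, and the average of $J=-i\partial_\theta+\tau_3/2$ are conserved. A rotating soliton has the form $\psi=e^{-i\mu t-i\omega Jt}u$. Throughout, $N$ is below the Townes norm $N_T\approx5.85$, and $\varepsilon=(1-N/N_T)^{1/2}$.

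Our main tool is the energy per particle measured relative to a velocity field $a$,

$$
P_a=\frac1{2N}\int\left(|(\Pi-a)\psi|^2-|\psi|^4\right)dx. \tag{2}
$$

It is nonnegative for $N<N_T$.

We compare $\psi$ with a particle that has position $X$, velocity $v$ and unit spin $n$, and obeys Wong's equations [13]:

$$
\dot X=v,\qquad \dot v=-\nabla V(X)-2\beta^2n_3v^\perp,\qquad \dot n=-2\beta\,v^\perp\times n. \tag{3}
$$

The mismatch between the two is measured by

$$
D=P_v+\langle|x-X|^2\rangle+1-n\cdot\langle\tau\rangle. \tag{4}
$$

Small $D$ means that the wave packet is narrow and that $\langle x\rangle,\langle\Pi\rangle,\langle\tau\rangle$ are within $\sqrt{2D}$ of $X,v,n$.

**Theorem 1.** *In either lattice, solutions of (1) and (3) satisfy $D(t)\le Ce^{Ct}D(0)$ for $t\ge0$. The constant $C$ depends only on $\beta$, $V$ and an upper bound for $|v|^2/2+V(X)$. For any initial $(X,v,n)$ there is an input of norm $N$ with $D(0)\le C\varepsilon$.*

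The soliton therefore follows (3) for times of order $\ln(1/\varepsilon)$. For $N$ close enough to $N_T$, this covers any prescribed number of revolutions.

Consider now uniform rotation, $v=\omega X^\perp$ with $|X|=R$. Define

$$
m(x)=\tfrac12e_3-\beta x,\qquad \nu(r)=|m|=\sqrt{\tfrac14+\beta^2r^2}.
$$

This is the tilted spin axis known from Rashba rings [14]. By (3), the spin turns together with the particle if $n=s\,m(X)/\nu(R)$ with $s=\pm1$. The populations then have the ratio $N_+/N_-=(2\nu+s)/(2\nu-s)$, so $s$ labels the dominant component. The forces balance if $U'(R)=0$, where

$$
U(r)=V(r)-\tfrac12\omega^2r^2-s\omega\nu(r).
$$

Solving for the frequency gives

$$
\omega_\pm(R)=-\frac{s\beta^2}{2\nu}\pm\sqrt{\frac{\beta^4}{4\nu^2}+\frac{V'(R)}R},\qquad \omega_++\omega_-=-\frac{s\beta^2}{\nu(R)}. \tag{5}
$$

Thus each counterclockwise orbit with dominant $\psi_+$ has a clockwise partner of the same radius and polarization that is faster by exactly $\beta^2/\nu(R)$. By Theorem 1, solitons realize both orbits, also in the infinite lattice. Equation (5) is the analytical counterpart of the asymmetry observed in [7].

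We call an orbit *co-rotating* if $s\omega>0$ and *counter-rotating* if $s\omega<0$. The distance of $\psi$ from the orbit, regardless of the position along it, is

$$
\Delta=P_{\omega x^\perp}+\langle(r-R)^2\rangle+\langle\nu-s\,m\cdot\tau\rangle. \tag{6}
$$

All three terms are nonnegative. The center of mass obeys $|d\langle x\rangle/dt-\omega\langle x\rangle^\perp|^2\le2\Delta$, and the width of the packet tends to zero as $\Delta\to0$. Small $\Delta$ thus describes a single localized soliton that circulates at radius close to $R$ with frequency close to $\omega$.

**Theorem 2.** *In the trapped lattice, let $s\omega>0$, $|\omega|<\Omega_0$, and $U'(R)=0<U''(R)$ with $R>0$. There are constants $\delta_0,C>0$, independent of $N$, with the following properties.*

*(a) If $\Delta(0)\le\delta_0$, then $\Delta(t)\le C\Delta(0)$ for all $t$.*

*(b) For every $N$ close enough to $N_T$, Eq. (1) has exact rotating solitons of norm $N$ and frequency $\omega$, with $\Delta\le C\varepsilon$. They form a set that is orbitally stable in $\Sigma$.*

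The condition on $U$ holds in every ring for an explicit range of frequencies. Indeed, $\nu''\le\nu'/r$ implies $U''(R)\ge V''(R)-V'(R)/R$ on a co-rotating orbit. The right-hand side is positive for $R_k\le R\le R_k+\pi/6$. For $s=1$ we have $\omega_+(R_k)=0$, so every frequency

$$
0<\omega\le\omega_+(R_k+\pi/6) \tag{7}
$$

below $\Omega_0$ is covered. At the values $V_0=3$, $\beta=0.5$ used in [7], the upper limit in (7) is $1.47$ in the first ring and $0.95$ in the second. The case $s=-1$ follows by reversing $\omega$.

The sign condition in Theorem 2 cannot be dropped. On an orbit with $U''(R)>0$, introduce the frequencies of radial oscillations and of spin precession,

$$
\Omega_r=\sqrt{U''(R)+(2\omega+s\beta^2/\nu)^2},\qquad \Omega_p=2\nu|\omega|.
$$

Small perturbations $\propto e^{i\lambda t}$ of the orbit in (3) obey

$$
(\lambda^2-\Omega_r^2)(\lambda^2-\Omega_p^2)=\gamma\lambda^2,\qquad \gamma=\frac{4s\omega\beta^6R^4}{\nu^3}. \tag{8}
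$$

For co-rotating orbits $\gamma\ge0$, and all roots are real. For counter-rotating orbits, roots leave the real axis exactly when

$$
(\Omega_r-\Omega_p)^2<\frac{4|\omega|\beta^6R^4}{\nu^3}. \tag{9}
$$

**Theorem 3.** *In either lattice, let $s\omega<0$ and $U'(R)=0<U''(R)$, and assume (9). There is $c>0$ such that, for every $\delta>0$ and all $N$ close enough to $N_T$ (depending on $\delta$), some solution of (1) has $\Delta(0)\le\delta$ and $\Delta(t)\ge c$ at a later time.*

The window (9) occurs for all $V_0>0$ and $\beta\ne0$. To see this, fix $\Omega_p$ and let the ring number $k$ grow. Then $U'(R)=0$ has a solution $R=R_k+O(1/k)$, and (9) tends to

$$
(2\sqrt{V_0}-\Omega_p)^2<2\beta^2\Omega_p.
$$

This holds around $\Omega_p=2\sqrt{V_0}$, so the window is present in all sufficiently distant rings.

It can also appear close to the center. Take $V_0=3$, $\beta=0.5$, $s=1$ and $R=19\pi/12$, which lies in the second ring. Then $\omega_-=-0.827$, $\Omega_r=3.483$ and $\Omega_p=4.198$. The two sides of (9) are $0.511$ and $1.939$, and the growth rate is $0.60$. In the units of [7] for $^7$Li, the growth time is about $0.7$ ms and one revolution takes $3.3$ ms. By (7), the soliton with the same dominant component in the same ring, but with $\omega=+0.827$, is stable for all times in a trap with $\Omega_0>0.827$.

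The effect is due entirely to SO coupling. At $\beta=0$, exchanging $\psi_+$ and $\psi_-$ is a symmetry, and Theorem 2 then applies to both directions.

Our results have the following limits.

- They concern attractive interactions near the Townes norm, and the constants are not evaluated. The repulsive multiring states and the collisions studied in [7] are not treated.
- Stability for all times uses the outer trap. In the infinite lattice we control the motion for times of order $\ln(1/\varepsilon)$.
- Counter-rotating solitons are obtained as long-lived states, not as exact stationary ones. Theorem 3 shows that their tolerance to perturbations vanishes as $N\to N_T$, whereas that of co-rotating solitons is independent of $N$.

In summary, the inequivalence of the two senses of rotation has been proved for narrow solitons of the full two-dimensional model, at arbitrary lattice depth and nonzero coupling. It affects both frequency and stability: one direction supports exact, permanently stable solitons in every ring, while the other has a resonant instability with explicit boundaries.

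---

# Supplementary Material

## Basic inequalities and equations for averages

Let $Q$ be the positive radial solution of $-\nabla^2Q+Q=Q^3$, and let $\|\cdot\|$ be the $L^2$ norm. Then $\|\nabla Q\|^2=\|Q\|^2=2N_T$. We use two known facts.

- The Gagliardo–Nirenberg (GN) inequality $N_T\int g^4\le\|g\|^2\|\nabla g\|^2$ holds for real $g\in H^1$, with equality for $Q$ [1].
- If $g_i\ge0$, $\|g_i\|=1$ and $N_T\int g_i^4/\|\nabla g_i\|^2\to1$, then $\ell_ig_i(X_i+\ell_i\,\cdot)\to Q/\|Q\|$ in $H^1$, for $\ell_i=1/\|\nabla g_i\|$ and suitable $X_i$ [15].

Let the components of $a$ in (2) be Hermitian matrices that grow at most linearly in $x$. Since $|\psi|\partial_l|\psi|={\rm Re}\,\psi^\dagger i(\Pi_l-a_l)\psi$, we have $|\nabla|\psi||\le|(\Pi-a)\psi|$. The GN inequality then gives

$$
P_a\ge\tfrac12\varepsilon^2\langle(\Pi-a)^2\rangle\ge0. \tag{S1}
$$

For another such field $h$, the quadratic polynomial $P_{a+zh}$ is nonnegative for all real $z$. Its discriminant yields

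$$
|{\rm Re}\langle h\cdot(\Pi-a)\rangle|^2\le2P_a\langle h^2\rangle. \tag{S2}
$$

This is a matrix version of an inequality of Banica [16].

Local well-posedness of (1) follows from the standard energy method [17], as in [10]. Solutions are global by (S1) and conservation of $\mathcal E=P_0+\langle V\rangle$.

For a Hermitian matrix function $h(x,t)$, the Heisenberg equation reads

$$
\frac d{dt}\langle h\rangle=\langle\partial_th\rangle+{\rm Re}\langle\tilde\nabla h\cdot\Pi\rangle,\qquad \tilde\nabla_lh=i[\Pi_l,h]. \tag{S3}
$$

On scalars $\tilde\nabla_l=\partial_l$, while

$$
\tilde\nabla_l(f\cdot\tau)=(\partial_lf+2\beta e_l^\perp\times f)\cdot\tau.
$$

From $[\Pi_1,\Pi_2]=2i\beta^2\tau_3$ we also obtain

$$
\frac d{dt}\langle\Pi\rangle=-\langle\nabla V\rangle-2\beta^2{\rm Re}\langle\tau_3\Pi^\perp\rangle. \tag{S4}
$$

The nonlinearity drops out because it commutes with $h$ and $\int|\psi|^2\nabla|\psi|^2=0$. As usual, these identities extend from smooth solutions to $\Sigma$ by approximation. Below, $C$ and $c$ denote positive constants independent of $N$.

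## Particle dynamics: proof of Theorem 1

We follow the modulated-energy idea of Bronski and Jerrard [12], with corrections that account for the spin. Put

$$
y=x-X,\qquad w=\Pi-v,\qquad A=\langle|y|^2\rangle,\qquad I=1-n\cdot\langle\tau\rangle,
$$

so that $D=P_v+A+I$. Equations (3) conserve $e=|v|^2/2+V(X)$, so $v$ and $\dot v$ are bounded. The second and third derivatives of $V$ are bounded as well.

Let $\zeta$ be the component of $\psi$ with $n\cdot\tau=-1$, so that $\|\zeta\|^2=NI/2$. The matrix $\tau_b-n_b$ has zero expectation in the other component. Hence $|\psi^\dagger(\tau_b-n_b)\psi|\le C|\zeta||\psi|$. Together with (S2), this gives two estimates:

$$
|\langle y_l(\tau_b-n_b)\rangle|\le C\sqrt{AI},\qquad {\rm Re}\langle h\cdot w\rangle=O(D)\ \text{ if }\ |h|\le C|y|. \tag{S5}
$$

We write (S3) as

$$
\frac d{dt}\langle h\rangle=\langle Mh\rangle+{\rm Re}\langle\tilde\nabla h\cdot w\rangle,\qquad M=\partial_t+v\cdot\tilde\nabla.
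$$

*Width.* Since $My=0$, we have $d\langle y\rangle/dt=\langle w\rangle$ and $\dot A=2{\rm Re}\langle y\cdot w\rangle=O(D)$.

*Spin.* Take $f=n-2\beta\,y^\perp\times n$. Using (3), we find

$$
\tilde\nabla_l(f\cdot\tau)=-4\beta^2[e_l^\perp\times(y^\perp\times n)]\cdot\tau,\qquad M(f\cdot\tau)=4\beta^2[(y^\perp\times v^\perp)\times n]\cdot\tau.
$$

The first expression is $O(|y|)$. In the second, the bracket is linear in $y$ and orthogonal to $n$, so $\tau$ can be replaced by $\tau-n$. By (S5), the quantity $\tilde I=1-\langle f\cdot\tau\rangle$ satisfies

$$
d\tilde I/dt=O(D),\qquad |\tilde I-I|\le C\sqrt{AI}.
$$

*Energy.* Since $P_0=P_v+v\cdot\langle w\rangle+|v|^2/2$, we have

$$
G\equiv P_v+\langle V-V(X)-y\cdot\nabla V(X)\rangle=\mathcal E-e-v\cdot\langle w\rangle-\nabla V(X)\cdot\langle y\rangle.
$$

Differentiating the last expression with (3) and (S4) gives

$$
\dot G=v\cdot\langle\nabla V-\nabla V(X)-{\rm Hess}\,V(X)\,y\rangle-2\beta^2{\rm Re}\langle(\tau_3-n_3)\,v^\perp\cdot w\rangle.
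$$

The first term is $O(A)$. The second is bounded only by $C\sqrt D$, so it must be canceled. For this we take $h=2\beta^2(v^\perp\cdot y)(\tau_3-n_3)$. Using $\dot n_3=2\beta\,v\cdot n$, we find

$$
\tilde\nabla_lh=2\beta^2v_l^\perp(\tau_3-n_3)+4\beta^3(v^\perp\cdot y)\tau_l,
$$

$$
Mh=2\beta^2(\dot v^\perp\cdot y)(\tau_3-n_3)+4\beta^3(v^\perp\cdot y)\,v\cdot(\tau-n).
$$

The first term of $\tilde\nabla h$ cancels the second term of $\dot G$. All other contributions are $O(D)$ by (S5). Therefore $\tilde P=G+\langle h\rangle$ satisfies

$$
d\tilde P/dt=O(D),\qquad |\tilde P-P_v|\le C(A+\sqrt{AI}).
$$

For a large fixed $\Lambda$, the sum $\tilde D=\tilde P+\tilde I+\Lambda A$ obeys $D/2\le\tilde D\le CD$ and $|d\tilde D/dt|\le C\tilde D$. Gronwall's inequality gives the stated bound.

*Input.* Let $\eta$ be a unit spinor with $(n\cdot\tau)\eta=\eta$. We use the scale $\ell=\sqrt\varepsilon$ known for trapped ground states [11] and set

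$$
\psi(0)=\sqrt N\,g\,e^{iv\cdot y}\,\mathcal G\eta,\qquad g=\frac{Q(y/\ell)}{\ell\|Q\|},\qquad \mathcal G=e^{-i\beta y\cdot\tau^\perp}. \tag{S6}
$$

The matrix field $a'=-i\mathcal G^\dagger\nabla\mathcal G+\beta\mathcal G^\dagger\tau^\perp\mathcal G$ is Hermitian, vanishes at $y=0$, and is $O(|y|)$. Consequently

$$
|w\psi|^2=N\left(|\nabla g|^2+g^2|a'\eta|^2\right),\qquad P_v=\frac{\varepsilon^2}{2\ell^2}+O(\ell^2).
$$

Also $A=O(\ell^2)$, and $I=O(\ell^2)$ because $|\mathcal G\eta-\eta|\le|\beta||y|$. Thus $D(0)\le C\varepsilon$. ∎

## Nonlinear stability of co-rotating solitons: proof of Theorem 2

Put $a=\omega x^\perp$, $B=\langle(r-R)^2\rangle$ and $S=\langle\nu-s\,m\cdot\tau\rangle$, so that $\Delta=P_a+B+S$. From the identity $J=x^\perp\cdot\Pi+m\cdot\tau$, completing the square gives

$$
F\equiv\mathcal E-\omega\langle J\rangle-U(R)=P_a+\langle U-U(R)\rangle+s\omega S. \tag{S7}
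$$

The functional $F$ is conserved. Its last term has the favorable sign for $s\omega>0$. However, $R$ is in general only a local minimum of $U$, so atoms could lower the potential energy by moving to other rings. The key step is to show that self-attraction prevents this. We claim that there is $b_0>0$, independent of $N$, such that

$$
\Delta/C\le F\le C\Delta\qquad\text{whenever }B\le b_0. \tag{S8}
$$

*Proof of (S8).* The upper bound follows from $U-U(R)\le C(r-R)^2$.

For the lower bound, fix $d<R/6$ such that $U-U(R)\ge c(r-R)^2$ for $|r-R|\le2d$. Choose smooth radial cutoffs with values in $[0,1]$ such that:

- $\chi_1^2+\chi_2^2=1$, with $\chi_1=1$ for $|r-R|\le d$ and $\chi_1=0$ for $|r-R|\ge2d$;
- $\chi_0=0$ for $|r-R|\le d/2$ and $\chi_0=1$ for $|r-R|\ge d$.

Then $\chi_0^2$, $\chi_2^2$ and all $|\nabla\chi_i|^2$ are at most $C(r-R)^2$. Since $|\omega|<\Omega_0$, the function $U$ grows quadratically. After decreasing $c$ we therefore have, for all $r$,

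$$
U-U(R)\ge c(r-R)^2-C\chi_2^2. \tag{S9}
$$

Let $g=|\psi|/\sqrt N$, $g_i=\chi_ig$, $K_i=\|\nabla g_i\|^2$, and $q=\|g_2\|^2\le CB$. We have

$$
2P_a\ge\|\nabla g\|^2-N_T\int g^4,\qquad \|\nabla g\|^2\ge K_1+K_2-CB,
$$

$$
g^4=g_1^4+g_2^4+2(\chi_0g_1)^2g_2^2.
$$

The GN inequality gives $N_T\int g_1^4\le(1-q)K_1$ and $N_T\int g_2^4\le qK_2$. For the cross term, we use $\|\chi_0g_1\|^2\le CB$ and $\|\nabla(\chi_0g_1)\|^2\le C(K_1+B)$. The Cauchy–Schwarz and GN inequalities yield

$$
2N_T\int(\chi_0g_1)^2g_2^2\le2\left[CB(K_1+B)\,qK_2\right]^{1/2}\le\tfrac12K_2+CqB(K_1+B).
$$

Adding these estimates, we obtain for small $B$

$$
2P_a\ge q(1-CB)K_1+(\tfrac12-q)K_2-CB\ge\tfrac12qK_1-CB. \tag{S10}
$$

On the support of $g_1$, the field $Y=(r-R)e_r$ has ${\rm div}\,Y=2-R/r\ge\frac12$. For $q\le\frac12$, integration by parts gives

$$
\tfrac14\le\int g_1^2\,{\rm div}\,Y\le2\sqrt{BK_1},\qquad\text{so}\qquad K_1\ge\frac1{64B}. \tag{S11}
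$$

Combining (S10) and (S11) gives $q\le CB(P_a+B)$. The fraction of atoms outside the ring is thus of second order. By (S7) and (S9),

$$
F\ge(1-CB)P_a+(c-CB)B+|\omega|S.
$$

This proves (S8) for small $b_0$.

*Part (a).* As long as $B\le b_0$, conservation of $F$ and (S8) give $\Delta(t)\le C^2\Delta(0)$, where we may take $C\ge1$. Choose $\delta_0$ with $C^2\delta_0<b_0$. Since $B\le\Delta$ and $B(t)$ is continuous, $B$ never reaches $b_0$, and the bound holds for all $t$.

*Part (b).* Take the input (S6) with $(X,v,n)$ on the circular orbit. Then $B\le A$, and

$$
P_a=P_v-\omega\,{\rm Re}\langle y^\perp\cdot w\rangle+\tfrac12\omega^2A,
$$

$$
S=\nu(R)I+\langle\nu-\nu(R)-y\cdot\nabla\nu(X)\rangle+s\beta\langle y\cdot(\tau-n)\rangle.
$$

By (S5), $\Delta\le CD\le C\varepsilon$.

Now minimize $F$ over $\psi\in\Sigma$ with norm $N$ and $B\le b_0$. Minimizing sequences are bounded in $\Sigma$ by (S1) and (S8), and $\Sigma$ embeds compactly in $L^2\cap L^4$. The functional $B$ is weakly lower semicontinuous. After adding a multiple of $\|\psi\|^2$, the quadratic part of $F$ is equivalent to the squared norm of $\Sigma$. Hence the minimum is attained, and every minimizing sequence has a subsequence that converges strongly in $\Sigma$.

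The trial state and (S8) show that each minimizer $u$ has $\Delta\le C\varepsilon$. For small $\varepsilon$, the constraint $B\le b_0$ is therefore inactive. Then $u$ solves

$$
\mu u=\left(\tfrac12\Pi^2-\beta^2+V-\omega J-|u|^2\right)u,
$$

and $e^{-i\mu t-i\omega Jt}u$ is an exact solution of (1).

Orbital stability follows by the Cazenave–Lions argument [18]. Let the inputs $\psi_i(0)$ approach the set of minimizers in $\Sigma$, and let $t_i$ be arbitrary times. By part (a), $B<b_0$ at $t_i$. By the conservation laws, the states $\psi_i(t_i)$, rescaled to norm $N$, form a minimizing sequence. They therefore approach the set of minimizers. ∎

*Meaning of small $\Delta$.* The bound on the center-of-mass velocity in the main text follows from (S2) and $d\langle x\rangle/dt=\langle\Pi\rangle$.

To show localization, consider any sequence of states with $\Delta\to0$. By (S11), $\|\nabla g\|\to\infty$, while $0\le\|\nabla g\|^2-N_T\int g^4\le2\Delta$. The compactness result [15] then shows that $g^2$ concentrates at a single point. Since $\int_{r>2R}r^2g^2\le4B\to0$, it follows that $\langle|x-\langle x\rangle|^2\rangle\to0$ and $|\langle x\rangle|\to R$. In particular, the solitons in part (b) are not radially symmetric.

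## Instability of counter-rotating solitons: proof of Theorem 3

Let $(r,\theta)$ now be the polar coordinates of $X$. Expand $n$ in the right-handed frame $(e_a,e_\theta,e_m)$, where

$$
e_a=\cos\alpha\,e_r+\sin\alpha\,e_3,\qquad e_m=m/\nu,\qquad \tan\alpha=2\beta r.
$$

This frame turns with angular velocity $\dot\theta e_3-\dot\alpha e_\theta$, and $d\alpha/dr=\beta/(2\nu^2)$. With $b=2\beta-d\alpha/dr=2\beta^3r^2/\nu^2$, Eqs. (3) become

$$
\ddot r=r\dot\theta^2-V'+\dot\theta\,(\nu'n_m+b\nu n_a),
$$

$$
\dot n_a=-b\dot r\,n_m+2\nu\dot\theta\,n_\theta,\qquad \dot n_\theta=-2\nu\dot\theta\,n_a,\qquad \dot n_m=b\dot r\,n_a.
$$

The angular momentum $j=r^2\dot\theta+\nu n_m$ is conserved. Fix $j$ at its value on the circular orbit, and eliminate $\dot\theta$ and $n_m=s(1-n_a^2-n_\theta^2)^{1/2}$. This leaves a smooth system for $(\xi,\dot\xi,n_a,n_\theta)$, where $\xi=r-R$, with an equilibrium at the origin.

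To first order, $\dot\theta-\omega=-(2\omega+s\beta^2/\nu)\xi/R$. The linearized system is therefore

$$
\ddot\xi=-\Omega_r^2\xi+b\nu\omega\,n_a,\qquad \ddot n_a=-\Omega_p^2n_a-sb\,\ddot\xi.
$$

This gives (8), with $\gamma=s\omega\nu b^2$. The roots are

$$
\lambda=\pm\tfrac12\left[\sqrt{(\Omega_r+\Omega_p)^2+\gamma}\pm\sqrt{(\Omega_r-\Omega_p)^2+\gamma}\right],
$$

with independent signs. They are all real if and only if $(\Omega_r-\Omega_p)^2+\gamma\ge0$. Under (9) there is a growing mode. By Lyapunov's theorem on the first approximation, some solutions start arbitrarily close to the equilibrium and reach a fixed distance from it.

The classical counterpart of (6) is

$$
\Delta_{\rm cl}=\tfrac12|v-\omega X^\perp|^2+\xi^2+\nu(1-sn_m)\ge\tfrac12\dot\xi^2+\xi^2+\tfrac14(n_a^2+n_\theta^2).
$$

It is continuous and vanishes at the equilibrium. Hence there is $c>0$ such that, for any $\delta>0$, some solution of (3) has $\Delta_{\rm cl}(0)\le\delta/2$ and $\Delta_{\rm cl}(t_1)\ge2c$ at a finite time $t_1$.

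To return to Eq. (1), write $\Pi-\omega x^\perp=w+(v-\omega x^\perp)$. Expanding (6) about $(X,v,n)$ and using (S2) gives

$$
|\Delta-\Delta_{\rm cl}|\le C(\sqrt D+D)
$$

for bounded $X$ and $v$. Take the input (S6) attached to this classical solution. By Theorem 1, $D\le Ce^{Ct_1}\varepsilon$ on $[0,t_1]$. For all sufficiently small $\varepsilon$ we conclude that $\Delta(0)\le\delta$ and $\Delta(t_1)\ge c$. ∎
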